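\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title[Polynomial solutions to equations of minimal surface type]{Polynomial solutions to equations of minimal surface type: the critical dimension is five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a nonlinear polynomial on $\R^n$ can solve the equation of minimal surface type of a parametric elliptic functional if and only if $n \geq 5$. We classify the polynomial solutions on $\R^5$ and the quadratic solutions in all dimensions, with the optimal H\"older regularity of the integrand, and we construct solutions of every degree.
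\end{abstract}
\maketitle

\section{Introduction}
A minimal graph over all of $\R^n$ is flat when $n \leq 7$ (see Simons \cite{S}), and need not be when $n \geq 8$ (Bombieri-De Giorgi-Giusti \cite{BDG}). None of the nonflat examples is the graph of a polynomial, by a recent theorem of Li-Ma-Zhu \cite{LMZ}.

This paper concerns polynomial graphs that are critical for a parametric elliptic functional
$$A_{\Phi}(\Sigma) := \int_{\Sigma} \Phi(\nu),$$
where $\nu$ is a unit normal to the hypersurface $\Sigma \subset \R^{n+1}$. By a \emph{uniformly elliptic integrand} we mean an even, one-homogeneous function $\Phi$ on $\R^{n+1}$ that is positive and $C^{2,\alpha}$ on $\Sp^n$ for some $\alpha > 0$, and such that $D^2\Phi(\nu)$ is positive definite on $\nu^{\perp}$ for all $\nu \in \Sp^n$. A function is \emph{$\Phi$-minimal} if its graph is a critical point of $A_{\Phi}$.

Entire $\Phi$-minimal functions are linear when $n = 2$ (Jenkins \cite{J}) and $n = 3$ (Simon \cite{Si}). Mooney \cite{M1} found a quadratic polynomial on $\R^6$ that is $\Phi$-minimal for an integrand of class $C^{2,1}$. Mooney-Yang \cite{MY} then constructed nonlinear entire solutions on $\R^4$, for smooth integrands. These grow subquadratically, so they are not polynomials. Further examples are due to Qian-Wang-Wei \cite{QWW}, and a lower bound on the growth of nonlinear solutions is due to Yang \cite{Y}. Whether polynomial solutions exist below dimension six was left as an open problem in \cite[Section 7]{M2}. We solve it completely.

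\begin{thm}\label{Main}
There is a nonlinear polynomial on $\R^n$ that is $\Phi$-minimal for some uniformly elliptic integrand $\Phi$ if and only if $n \geq 5$. More precisely:
\begin{enumerate}
\item[(i)] For $(p,q) \in \R^2 \times \R^3$, the function $u = \frac12(|p|^2 - |q|^2)$ is $\Phi$-minimal for
\begin{equation}\label{Phi5}
\Phi(p,q,z) = \frac{1}{4\pi}\int_{\Sp^2} \Big(\big|p + |q|\,(\omega_1,\omega_2)\big|^2 + z^2\Big)^{1/2}\,d\omega,
\end{equation}
which is a uniformly elliptic integrand in $C^{2,1/2}(\Sp^5)$.
\item[(ii)] Let $n \leq 5$, and let $u$ be a nonlinear polynomial on $\R^n$ that is $\Phi$-minimal for a uniformly elliptic integrand $\Phi \in C^{2,\alpha}(\Sp^n)$. Then $n = 5$, $u$ is quadratic, $D^2u$ has signature $(2,3)$ or $(3,2)$, and $\alpha \leq 1/2$.
\end{enumerate}
\end{thm}

\noindent No symmetry or degree bound is assumed in (ii). The quadratic solutions can be classified in every dimension. We write $C^s = C^{j,\alpha}$ when $s = j + \alpha$ with $0 < \alpha < 1$.

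\begin{thm}\label{Quadratic}
Let $u$ be a polynomial of degree two on $\R^n$ whose Hessian has $k$ positive and $l$ negative eigenvalues, and let $r = k + l$. Then $u$ is $\Phi$-minimal for some uniformly elliptic integrand $\Phi$ if and only if
$$k \geq 2, \quad l \geq 2, \quad r \geq 5.$$
In this case $\Phi$ can be chosen to lie in $C^s(\Sp^n)$ for all non-integer $s \leq r/2$. It cannot lie in $C^s(\Sp^n)$ for any $s > r/2$, nor in $C^{r/2}(\Sp^n)$ when $r$ is even.
\end{thm}

\noindent In particular, the integrand in \cite{M1} cannot be replaced by one of class $C^3$, while any finite amount of smoothness is attained in high dimensions. There are also solutions of arbitrary degree.

\begin{thm}\label{Pfaffian}
Let $d \geq 2$ and $n = d(2d-1)$, and identify $\R^n$ with the skew-symmetric $2d \times 2d$ matrices. The Pfaffian, a polynomial of degree $d$ on $\R^n$, is $\Phi$-minimal for
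$$\Phi(Y,z) = \int_{\Sp^{2d-1}} \big(|Ya|^2 + z^2\big)^{1/2}\,da,$$
which is a uniformly elliptic integrand in $C^{2,\alpha}(\Sp^n)$ for all $\alpha < 1$.
\end{thm}

Following \cite{M1}, we fix $u$ and regard the equation as a linear condition on $\Phi$. Instead of solving a Cauchy problem, we superpose degenerate integrands $|\xi \cdot y + \tau z|$, where $\xi$ ranges over directions in which $u$ is affine. Each of these has $u$ as a solution, and convexity is automatic. The point is to spread the directions enough that the result is $C^{2,\alpha}$ and uniformly elliptic. The ingredients are classical: such integrands are the support functions of zonoids \cite{Sch}, and solving the ultrahyperbolic equation by plane waves goes back at least to John \cite{Jo}.

For rigidity we study the leading homogeneous part of $u$. Guo \cite{G}, in the case of the area functional, used vertically translated blow-downs to factor the leading part, and bounded the degrees of its factors with a Jacobi field. We use both ideas. Since the monotonicity formula and Simons' eigenvalue estimate are not available, we rely on the Harnack inequality and a flux argument. A separate argument, involving the lower order terms of $u$, rules out repeated factors. The one earlier nonexistence result for $n = 4$ that we know of is a remark in \cite{M1}, which treats the quadratic of signature $(2,2)$ with rotationally symmetric integrands.

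\section{Preliminaries}

\subsection{Euler-Lagrange Equation}
We denote points in $\R^{n+1}$ by $(x,z)$ or $(y,z)$. A smooth function $u$ is $\Phi$-minimal when
\begin{equation}\label{EL}
\dv\big(\nabla_y\Phi(\nabla u,-1)\big) = \tr\big(D_y^2\Phi(\nabla u,-1)\,D^2u\big) = 0.
\end{equation}
If $u$ is entire, the vector field $\nabla\Phi(\nabla u,-1)$ calibrates its graph. The subgraph is then a \emph{minimizer}, that is, its boundary minimizes $A_{\Phi}$ under compact perturbations among sets of locally finite perimeter.

The functions $u_{\eps}(x) := \eps\,u(x/\eps)$ also solve (\ref{EL}). Suppose that $u$ is a polynomial of degree $d \geq 2$ with leading homogeneous part $P$, and let $\Psi := \Phi(\cdot,0)$. As $\eps \to 0$, the bounded vector fields
$$\nabla_y\Phi(\nabla u_{\eps},-1) = \nabla_y\Phi(\eps^{d-1}\nabla u_{\eps},-\eps^{d-1})$$
converge almost everywhere to $\nabla\Psi(\nabla P)$. Hence
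\begin{equation}\label{Lead}
\dv\big(\nabla\Psi(\nabla P)\big) = 0 \quad \text{in the sense of distributions on } \R^n.
\end{equation}

\subsection{Flatness}
For a minimizer $E$ we let $\partial E$ denote the support of its perimeter measure. We use the following standard form of the $\eps$-regularity theorem of Schoen-Simon \cite{SS} (see also Figalli \cite{F}), combined with compactness of minimizers and Schauder estimates. It holds for every uniformly elliptic integrand as defined above.

\begin{thm}\label{Flat}
Suppose that minimizers $E_t$ converge in $L^1_{loc}$ to $E$ as $t \to 0$. Then $E$ is a minimizer. If in addition $(E - x_0)/\rho$ converges in $L^1_{loc}$ to a half-space as $\rho \to 0$, then there is a cylinder centered at $x_0$ in which $E$, and $E_t$ for small $|t|$, are the regions above the graphs of $C^{2,\alpha}$ solutions of the Euler-Lagrange equation. These solutions converge in $C^2$ as $t \to 0$.
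\end{thm}

\subsection{Jacobi Fields}
Let $\Theta$ be a uniformly elliptic integrand, and let $\psi$ be a smooth function with $\nabla\psi \neq 0$ and $\dv(\nabla\Theta(\nabla\psi)) = 0$. Let $M$ be a level set of $\psi$, with unit normal $\nu$ and second fundamental form $II$, and let $A$ be the restriction of $D^2\Theta(\nu)$ to $TM$. Then $\tr(A\,II) = 0$, and $f = 1/|\nabla\psi|$ is a \emph{Jacobi field}, that is, a weak solution of
\begin{equation}\label{Jacobi}
\dv_M(A\nabla f) + cf = 0, \qquad c := \tr(A\,II^2) \geq 0.
\end{equation}
No third derivatives of $\Theta$ are needed for this. Indeed, differentiating the equation for $\psi$ and using the coarea formula gives $\int_M f^2A\nabla\psi_i\cdot\nabla\eta = 0$ for all test functions $\eta$. Substituting $\psi_i = \nu_i/f$, replacing $\eta$ by $\nu_i\eta$ and summing over $i$ yields (\ref{Jacobi}). Taking $\psi = u(x) - z$ shows that $(1 + |\nabla u|^2)^{-1/2}$ is a Jacobi field on a $\Phi$-minimal graph.

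\begin{lem}\label{Dilates}
Let $\Gamma \subset \R^n \setminus \{0\}$ be a smooth critical hypersurface that is a cone over a compact connected link. If $J$ is a positive Jacobi field on $\Gamma$, then $J(x)$, $J(2x)$ and $J(4x)$ are linearly dependent.
\end{lem}
\begin{proof}
Equation (\ref{Jacobi}) is dilation invariant on $\Gamma$. By the Harnack inequality, $1$, $J(2x)/J(x)$ and $J(4x)/J(x)$ are bounded, and they solve $\dv_{\Gamma}(J^2A\nabla h) = 0$. It suffices to show that the bounded solutions form a space of dimension at most two.

Since $J$ is comparable to a constant on each dyadic annulus, this equation has a scale invariant Harnack inequality on the sets $\Gamma \cap \partial B_{\rho}$. Let $h$ be a bounded solution, $L = \liminf_{|x| \to \infty}h$, and $\delta > 0$. The Harnack inequality for $h - L + \delta$ gives $h \leq L + C\delta$ on a sequence of spheres tending to infinity, and the maximum principle gives the same bound between them. Thus $h$ has a limit at infinity. Likewise it has a limit at the origin. By the maximum principle these two limits determine $h$.
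\end{proof}

\section{Proofs of Theorem \ref{Main}(i) and Theorem \ref{Pfaffian}}
We write $\zeta = (\xi,\tau) \in \R^n \times \R$, and we let $\rho_{\delta}$ be the centered Gaussian density on $\R$ with variance $\delta^2$.

\begin{lem}\label{Superposition}
Let $\mu$ be a probability measure on $\R^{n+1}$ with finite moments of all orders. Assume that for some $\beta > 1$ its Fourier transform satisfies
\begin{equation}\label{Decay}
|D^j\hat{\mu}(\nu)| \leq C_j(1 + |\nu|)^{-\beta} \quad \text{for all } j \geq 0.
\end{equation}
Then $\Phi(\nu) := \int|\nu\cdot\zeta|\,d\mu(\zeta)$ is even, one-homogeneous and positive on $\Sp^n$, it lies in $C^s(\Sp^n)$ for all non-integer $s \leq 1 + \beta$, and
\begin{equation}\label{Hessian}
D^2\Phi(\nu) = \lim_{\delta \to 0}\,2\int\rho_{\delta}(\nu\cdot\zeta)\,\zeta\otimes\zeta\,d\mu(\zeta), \qquad \nu \neq 0.
\end{equation}
If $u$ is a polynomial such that $u_{\xi\xi} \equiv 0$ for $\mu$-almost every $(\xi,\tau)$, then $u$ solves (\ref{EL}).
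\end{lem}
\begin{proof}
If $\Phi(\nu) = 0$ then $\hat{\mu} = 1$ on $\R\nu$, so $\nu = 0$ by (\ref{Decay}). Replacing $|\cdot|$ by $|\cdot| * \rho_{\delta}$ in the definition of $\Phi$ gives smooth functions $\Phi_{\delta}$ that converge uniformly to $\Phi$, with
$$D^2\Phi_{\delta}(\nu) = 2\int\rho_{\delta}(\nu\cdot\zeta)\,\zeta\otimes\zeta\,d\mu = -\frac{1}{\pi}\int_{\R}e^{-\delta^2\lambda^2/2}\,D^2\hat{\mu}(\lambda\nu)\,d\lambda.$$
Since $\beta > 1$, the right side converges locally uniformly on $\{\nu \neq 0\}$. Thus $\Phi$ is $C^2$ there, (\ref{Hessian}) holds, and $D^2\Phi(\nu) = -\pi^{-1}\int D^2\hat{\mu}(\lambda\nu)\,d\lambda$.

Let $j \geq 0$ be an integer and $\alpha \in (0,1)$, with $j + \alpha \leq \beta - 1$. We may differentiate $j$ times under the last integral, and for $\nu,\nu' \in \Sp^n$ we get
$$|D^{2+j}\Phi(\nu) - D^{2+j}\Phi(\nu')| \leq C\int_{\R}(1 + |\lambda|)^{-1-\alpha}\min\{1,|\lambda||\nu - \nu'|\}\,d\lambda \leq C|\nu - \nu'|^{\alpha}.$$
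Finally, (\ref{Hessian}) gives
$$\tr\big(D_y^2\Phi(\nu)D^2u(x)\big) = \lim_{\delta \to 0}2\int\rho_{\delta}(\nu\cdot\zeta)\,u_{\xi\xi}(x)\,d\mu = 0$$
for all $x$ and all $\nu \neq 0$.
\end{proof}

The explicit examples come from mixtures of Gaussian measures.

\begin{lem}\label{Random}
Let $u$ be a polynomial on $\R^n$, and let $\Lambda$ be a bounded random linear map from $\R^n$ to a fixed Euclidean space. Assume that:
\begin{enumerate}
\item[(a)] almost surely, $u_{\xi\xi} \equiv 0$ for all $\xi$ in the range of $\Lambda^T$;
\item[(b)] for some $\beta > 1$, $\Prob(|\Lambda y| < \delta) \leq C\delta^{\beta}$ for all $|y| = 1$ and $\delta > 0$;
\item[(c)] if $y,y'$ are linearly independent, then so are $\Lambda y,\Lambda y'$ with positive probability.
\end{enumerate}
Then $\Phi(y,z) := \E\,(|\Lambda y|^2 + z^2)^{1/2}$ is a uniformly elliptic integrand, it lies in $C^s(\Sp^n)$ for all non-integer $s \leq 1 + \beta$, and $u$ is $\Phi$-minimal.
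\end{lem}
\begin{proof}
Put $\tilde{\Lambda}(y,z) = (\Lambda y,z)$. Then $\tilde{\Lambda}$ also satisfies (b). It satisfies (c) as well. Indeed, given independent vectors $(y,z)$ and $(y',z')$, either $y,y'$ are independent, or they are multiples of a unit vector $v$, and $\Lambda v \neq 0$ almost surely by (b).

Let $\mu$ be the law of $\tilde{\Lambda}^Tg$, where $g$ is a standard Gaussian vector independent of $\Lambda$. Then $\int|\nu\cdot\zeta|\,d\mu = \sqrt{2/\pi}\,\Phi(\nu)$ and $\hat{\mu}(\nu) = \E\,e^{-|\tilde{\Lambda}\nu|^2/2}$. By (b),
$$|D^j\hat{\mu}(\nu)| \leq C_j\,\E\,e^{-|\tilde{\Lambda}\nu|^2/4} \leq C_j'(1 + |\nu|)^{-\beta}.$$
Lemma \ref{Superposition} now gives everything except ellipticity. Let $\nu,e$ be orthonormal. The function $t \mapsto |\tilde{\Lambda}(\nu + te)|$ is convex, and its second derivative at $0$ is positive whenever $\tilde{\Lambda}\nu$ and $\tilde{\Lambda}e$ are independent. Fatou's lemma applied to second difference quotients gives $D^2\Phi(\nu)[e,e] > 0$.
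\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Main}(i)}]
Let $O$ consist of the first two rows of a Haar-distributed element of $O(3)$, and let
$$\Lambda(p,q) = p + Oq.$$
The vector $Oq$ has the same law as $|q|(\omega_1,\omega_2)$, with $\omega$ uniform on $\Sp^2$, so Lemma \ref{Random} produces the integrand (\ref{Phi5}). We check its hypotheses with $\beta = 3/2$.

Condition (a) holds because $\Lambda\,D^2u\,\Lambda^T = I - OO^T = 0$.

For (b), let $|p|^2 + |q|^2 = 1$. If $|q| < 1/2$ then $|p + Oq| > 1/3$. If $|q| \geq 1/2$, we use that $w = (\omega_1,\omega_2)$ has density $(2\pi)^{-1}(1 - |w|^2)^{-1/2}$ on the unit disk. This density gives mass at most $C\delta^{3/2}$ to any disk of radius $2\delta$.

For (c), suppose that $\det(p + Oq,\,p' + Oq') = 0$ almost surely, hence for every $O$ with orthonormal rows $O_1,O_2$. Separating the parts that are even and odd in $O$ gives
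$$\det(p,p') + (O_1 \times O_2)\cdot(q \times q') = 0, \qquad \det(p,Oq') = \det(p',Oq).$$
Since $O_1 \times O_2$ is an arbitrary unit vector, $\det(p,p') = 0$ and $q \times q' = 0$. The second identity is linear in $O$, so it holds for all $2 \times 3$ matrices, and hence $p_iq'_j = p'_iq_j$ for all $i,j$. Thus all $2 \times 2$ minors of the pair $(p,q),(p',q')$ vanish, and the pair is dependent.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Pfaffian}}]
We apply Lemma \ref{Random} with $\Lambda Y = Ya$, where $a$ is uniform on $\Sp^{2d-1}$, and with $\beta = 2$.

Identify skew-symmetric matrices with two-vectors, so that $\Pf X$ is the coefficient of $X^{\wedge d}/d!$. The range of $\Lambda^T$ consists of the two-vectors $\xi = a \wedge b$. Since $\xi \wedge \xi = 0$, the function $\Pf(X + t\xi)$ is affine in $t$. This is (a).

The largest singular value of a skew-symmetric matrix has multiplicity at least two. Thus, if $|Y| = 1$, then $|\Pi a| \leq C|Ya|$ for some orthogonal projection $\Pi$ of rank two. Since $\Prob(|\Pi a| < \delta) \leq C\delta^2$, we get (b).

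For (c), suppose that $Y \neq 0$ and that $Ya,Y'a$ are dependent for all $a$. Write $Y'a = \lambda(a)Ya$ when $Ya \neq 0$, and fix one such $a$. If $Yb$ is independent of $Ya$, then $\lambda(a) = \lambda(a + b) = \lambda(b)$. Such $b$ are dense because $Y$ has rank at least two. Hence $Y' = \lambda(a)Y$.
\end{proof}

\begin{rem}
Taking $p,q \in \R^3$ and $O$ Haar-distributed in $O(3)$ in the first of these proofs leads to
$$\frac{1}{4\pi}\int_{\Sp^2}\big(\big|p + |q|\omega\big|^2 + z^2\big)^{1/2}d\omega = \frac{((|p| + |q|)^2 + z^2)^{3/2} - ((|p| - |q|)^2 + z^2)^{3/2}}{6|p||q|}.$$
Up to a constant factor and a rescaling of $z$, this is the integrand found in \cite{M1}.
\end{rem}

\begin{rem}
Condition (a) is linear in $u$. Thus every linear combination of Pfaffians of principal submatrices is $\Phi$-minimal for the integrand in Theorem \ref{Pfaffian}.
\end{rem}

\section{Proof of Theorem \ref{Quadratic}}
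Let $B = D^2u$.

\subsection{Existence}
Assume that $k,l \geq 2$ and $r \geq 5$. The set
$$N := \{(\xi,\tau) \in \R^{n+1}: B\xi\cdot\xi = 0,\ B\xi \neq 0\}$$
is a smooth hypersurface. Its second fundamental form is a nonzero multiple of the restriction of $B$ to $(B\xi)^{\perp}$, extended trivially in $\tau$, so it has rank $r - 2$. Littman's theorem \cite{L} states that if a smooth hypersurface has at least $j$ nonzero principal curvatures at each point, then the Fourier transform of a smooth compactly supported density on it is $O(|\nu|^{-j/2})$. Hence any probability measure $\mu$ with density $\chi \in C^{\infty}_c(N)$ satisfies (\ref{Decay}) with $\beta = r/2 - 1 > 1$. By Lemma \ref{Superposition}, the corresponding $\Phi$ has the stated regularity and $u$ solves (\ref{EL}). It remains to choose $\chi$ so that $\Phi$ is uniformly elliptic.

Let $\nu,e \in \R^{n+1}$ be orthonormal. Since $k,l \geq 2$, the form $\zeta \mapsto B\xi\cdot\xi$ takes both signs on $\nu^{\perp}$. The null vectors of such a form that lie outside its kernel span the whole space, here $\nu^{\perp}$. One of them therefore satisfies $e\cdot\zeta \neq 0$. At this point $\zeta$, the hypersurfaces $N$ and $\nu^{\perp}$ meet transversally.

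By the implicit function theorem, all pairs near $(\nu,e)$ admit such a point near $\zeta$. So a single compact set $K \subset N$ contains such a point for every orthonormal pair. Take $\chi > 0$ on $K$. Then (\ref{Hessian}) and the coarea formula near that point give $D^2\Phi(\nu)[e,e] > 0$.

\subsection{Obstructions}
Assume that $u$ is $\Phi$-minimal. Since $D_y^2\Phi(\nabla u,-1)$ is positive definite, (\ref{EL}) forces $k,l \geq 1$. After a linear change of variables, which preserves the class of integrands and their regularity, the leading part of $u$ is $\frac12(|p|^2 - |q|^2)$ with $p \in \R^k$ and $q \in \R^l$. By (\ref{Lead}), the restriction of $\Psi$ to $\R^k \times \R^l$ solves
$$\Delta_p\Psi = \Delta_q\Psi$$
away from the origin. Averaging over $O(k) \times O(l)$ preserves this equation, as well as positivity, ellipticity and regularity. We may thus assume that $\Psi = |q|\,h(\sigma)$ with $\sigma = |p|^2/|q|^2$.

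If $l = 1$, then at $p = 0$, $q \neq 0$ we have $\Delta_q\Psi = 0 < \Delta_p\Psi$. Hence $l \geq 2$, and likewise $k \geq 2$. For $\sigma > 0$ the equation becomes
\begin{equation}\label{ODE}
\sigma(1 - \sigma)h'' + \Big(\frac{k}{2} - \Big(1 - \frac{l}{2}\Big)\sigma\Big)h' - \frac{l-1}{4}\,h = 0.
\end{equation}
This is the hypergeometric equation with parameters $-\frac12,\frac{1-l}{2},\frac{k}{2}$. Its exponents are $0$ and $1 - k/2$ at $\sigma = 0$, and $0$ and $r/2$ at $\sigma = 1$. Since $k \geq 2$ and $h$ is bounded near $0$,
$$h(\sigma) = h(0)\;{}_2F_1\Big(-\frac12,\frac{1-l}{2};\frac{k}{2};\sigma\Big) \quad \text{on } [0,1), \qquad h(0) > 0.$$

Suppose first that $l$ is even. Then the series does not terminate, and by Stirling's formula its $j$-th coefficient is asymptotic to a nonzero multiple of $j^{-1-r/2}$. As $\sigma \uparrow 1$, the derivative of $h$ of order $\lceil r/2 \rceil$ is therefore asymptotic to a nonzero multiple of $\log(1 - \sigma)$ if $r$ is even, and of $(1 - \sigma)^{-1/2}$ if $r$ is odd. This gives the stated limits on the regularity of $\Phi$. The case that $k$ is even is symmetric. In particular $(k,l) = (2,2)$ is impossible, because $\Phi \in C^2$. So $r \geq 5$.

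Suppose next that $k$ and $l$ are odd. Then $h$ agrees with a nonzero polynomial $h_1$ for $\sigma < 1$. Exchanging $p$ and $q$, it agrees with $\sqrt{\sigma}\,h_2(1/\sigma)$ for $\sigma > 1$, where $h_2$ is a nonzero polynomial. The difference of these two expressions is an analytic solution of (\ref{ODE}) near $\sigma = 1$. If $\Phi \in C^{r/2}$, it vanishes there to order greater than both exponents, hence identically. This is impossible because $\sqrt{\sigma}$ is not a rational function. \qed

\section{Proof of Theorem \ref{Main}(ii)}

\subsection{The Leading Part}
In this subsection $\Psi$ is a uniformly elliptic integrand on $\R^n$, and $P$ is a homogeneous polynomial of degree $d \geq 1$ that solves (\ref{Lead}). We let $E_t := \{P > t\}$.

\begin{lem}\label{Root}
Let $n \geq 2$, and let $x_0$ be a point such that $(E_0 - x_0)/\rho$ converges to a half-space as $\rho \to 0$. Then near $x_0$ we have $P = \psi^m$, where $m$ is odd, $\psi$ is analytic, $\psi(x_0) = 0$ and $\nabla\psi(x_0) \neq 0$.
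\end{lem}
\begin{proof}
The vector field $X = \nabla\Psi(\nabla P)$ is divergence-free, and $X\cdot e \leq \Psi(e)$ for all $e$. Its mollifications have the same properties. For $t \neq 0$, Euler's identity shows that $\nabla P \neq 0$ on $\{P = t\}$, so $X$ is continuous near this hypersurface and $X\cdot\nu = \Psi(\nu)$ on it, where $\nu = \nabla P/|\nabla P|$. The usual calibration argument, applied to the mollifications, shows that $E_t$ is a minimizer.

Since $E_t \to E_0$ in $L^1_{loc}$, Theorem \ref{Flat} applies. In suitable coordinates centered at $x_0$, and for small $|t|$, the set $E_t$ is locally $\{x_n > h_t(x')\}$, where $h_t \to h_0$ in $C^2$ and $P(x',h_t(x')) = t$. For $t \neq 0$, the difference $h_t - h_0$ has the sign of $t$ and solves a linear uniformly elliptic equation. The Harnack inequality gives
$$C^{-1}|h_t(0) - h_0(0)| \leq |h_t(x') - h_0(x')| \leq C|h_t(0) - h_0(0)|$$
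for small $|x'|$, with $C$ independent of $t$.

Let $m(x')$ be the order of vanishing of the nonconstant polynomial $P(x',\cdot)$ at $h_0(x')$. It is odd, since this polynomial changes sign there. As $t \to 0$, the quantity $|h_t(x') - h_0(x')|$ is asymptotic to a positive multiple of $|t|^{1/m(x')}$. Hence $m(x')$ is a constant $m$. Then $h_0$ is a simple root of $\partial_n^{m-1}P$, so it is analytic, and $P = (x_n - h_0(x'))^mg$ with $g$ analytic and positive near $x_0$. Take $\psi = (x_n - h_0)g^{1/m}$.
\end{proof}

\begin{lem}\label{Flux}
Let $n \geq 3$, and assume that the conclusion of Lemma \ref{Root} holds at every nonzero zero of $P$. Let $\Gamma$ be a component of $\{P = 0\} \setminus \{0\}$, and let $m$ be the order of vanishing of $P$ along $\Gamma$. Then either $\Gamma$ is a hyperplane with the origin removed, or
$$d < (n - 2)m.$$
\end{lem}
\begin{proof}
The set $\Gamma$ is an analytic cone with compact link. Near $\Gamma$, the function $\psi = P^{1/m}$ is analytic with nonzero gradient, and $\nabla\Psi(\nabla\psi) = \nabla\Psi(\nabla P)$ off $\Gamma$. Hence $f = 1/|\nabla\psi|$ is a positive Jacobi field on $\Gamma$. It is homogeneous of degree $-\gamma$, where $\gamma = d/m - 1$.

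Suppose that $\gamma \geq n - 3$, and choose $a \in [0,1]$ with $a\gamma = n - 3$. The vector field $V = f^{a-1}A\nabla f$ is homogeneous of degree $2 - n$, and by (\ref{Jacobi}),
$$-\dv_{\Gamma}V = cf^a + (1 - a)f^{a-2}A\nabla f\cdot\nabla f \geq cf^a$$
weakly. Let $\eta$ be a smooth nonincreasing function that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and let $\eta_{\rho}(x) = \eta(|x|/\rho)$. Since $\Gamma$ has dimension $n - 1$, the integral $\int_{\Gamma}V\cdot\nabla\eta_{\rho}$ does not depend on $\rho$. Testing with $\eta_{\rho} - \eta_{1/\rho} \geq 0$ for large $\rho$ gives $c \equiv 0$. Thus $II \equiv 0$, and $\Gamma$ is an open and closed subset of a punctured hyperplane, which is connected.
\end{proof}

\begin{prop}\label{Structure}
If $n \leq 5$, then one of the following holds.
\begin{enumerate}
\item[(A)] $P = \ell^d$, where $\ell$ is linear and $d$ is odd.
\item[(B)] $n = 5$ and $P = Q^mS$, where $Q$ is a quadratic form of signature $(2,3)$ or $(3,2)$, $m$ is odd, and $S$ is a homogeneous polynomial that is positive on $\R^5 \setminus \{0\}$, with $\deg S < m$.
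\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $n$. If $n \leq 2$, then $P = \pm\ell^d$. This is trivial for $n = 1$, and for $n = 2$ it holds because (\ref{Lead}) makes the level curves $\{P = t\}$, $t \neq 0$, straight. If $d$ were even, the normal component of $\nabla\Psi(\nabla P)$ would jump across $\{\ell = 0\}$, contrary to (\ref{Lead}). So (A) holds.

Let $3 \leq n \leq 5$. The polynomial $P$ has a nonzero zero. Otherwise one of $\{P = \pm1\}$ would be a nonempty compact hypersurface through which $\nabla\Psi(\nabla P)$ has nonzero flux.

Let $x_0$ be any nonzero zero, and let $T$ be the lowest order homogeneous part of $P(x_0 + \cdot)$. By rescaling and dominated convergence, $T$ solves (\ref{Lead}). Comparing the terms of degree $\deg T - 1$ in Euler's identity
$$(x_0 + x)\cdot\nabla P(x_0 + x) = d\,P(x_0 + x)$$
gives $x_0\cdot\nabla T = 0$. Thus $T$ is a polynomial on $x_0^{\perp}$ that solves (\ref{Lead}) for the restriction of $\Psi$. By induction, $T$ is an odd power of a linear function. Since $(E_0 - x_0)/\rho \to \{T > 0\}$, Lemma \ref{Root} applies at $x_0$. Consequently Lemma \ref{Flux} applies to every component $\Gamma$ of $\{P = 0\} \setminus \{0\}$.

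Suppose that all components are flat. Any two hyperplanes share a nonzero point, so there is only one component, and $E_0$ is a half-space. Lemma \ref{Root} then applies at the origin, and comparing lowest order terms in $P = \psi^m$ gives (A).

Suppose instead that some component $\Gamma$ is not flat, and let $m$ be its order. Since $\Gamma$ is connected and analytic, some irreducible factor $Q$ of $P$ vanishes on all of it. The common zero set of two coprime polynomials has dimension at most $n - 2$. So at a generic point of $\Gamma$, neither $\nabla Q$ nor any other irreducible factor of $P$ vanishes. It follows that $Q^m$ is the exact power of $Q$ that divides $P$. Now $\deg Q \geq 2$ and $m\deg Q \leq d < (n - 2)m$. Therefore
$$n = 5, \qquad \deg Q = 2, \qquad d < 3m.$$

The form $Q$ is nondegenerate, since at a nonzero point $x_0$ of its kernel it would divide $T$, which is a power of a linear function. It is indefinite because it vanishes on $\Gamma$. If its signature were $(1,4)$ or $(4,1)$, then $II$ would be semidefinite and nonzero on $\Gamma$, contrary to $\tr(A\,II) = 0$. So its signature is $(2,3)$ or $(3,2)$, and $\Gamma$ is the connected set $\{Q = 0\} \setminus \{0\}$.

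This set meets every hyperplane, so no component is flat. A second nonflat component, of order $m'$, would give $2m + 2m' \leq d < 3\min\{m,m'\}$, which is absurd. Hence $S = P/Q^m$ has no zeros off $\Gamma \cup \{0\}$. It has none on $\Gamma$ either, because $P$ vanishes there to order exactly $m$. Replacing $Q$ by $-Q$ if necessary, we obtain (B).
\end{proof}

\subsection{Repeated Factors}
The next step uses the lower order terms of $u$.

\begin{prop}\label{Simple}
Let $u$ be a $\Phi$-minimal polynomial on $\R^5$ whose leading part $P$ has the form (B). Then $m = 1$.
\end{prop}
\begin{proof}
Suppose that $m \geq 3$. Let $\Gamma = \{Q = 0\} \setminus \{0\}$ and $\nu = \nabla Q/|\nabla Q|$. We find the scale at which $u$ first differs from $P$ near $\Gamma$, and show that the resulting profile is incompatible with the Jacobi equation.

\smallskip
\emph{Step 1: The profile.} For $x \in \Gamma$ let
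$$U(x,s,\eps) := \eps^d\,u\Big(\frac{x + s\nu(x)}{\eps}\Big).$$
This is a polynomial in $(s,\eps)$ with coefficients analytic on $\Gamma$, and it is homogeneous of degree $d$ in $(x,s,\eps)$. Moreover $U(x,s,0) = |\nabla Q|^mS\,s^m + O(s^{m+1})$. By the implicit function theorem, $\partial_s^{m-1}U = 0$ has a unique analytic solution $s_*(x,\eps)$ with $s_*(x,0) = 0$, defined for small $\eps$ locally uniformly in $x$. By uniqueness it is homogeneous of degree one. Write
$$U(x,s_* + s,\eps) = \sum_{i=0}^d\sum_{j \geq 0}b_{ij}(x)\,s^i\eps^j.$$
Then $b_{ij}$ is homogeneous of degree $d - i - j$. Also $b_{m0} > 0$, $b_{i0} = 0$ for $i < m$, and $b_{m-1,j} = 0$ for all $j$. Define
$$\kappa := \min\Big(\Big\{\frac{d-1}{m}\Big\} \cup \Big\{\frac{j}{m-i}: i \leq m - 2,\ b_{ij} \not\equiv 0\Big\}\Big) > 0, \qquad \theta := d - 1 - m\kappa \geq 0.$$
As $\eps \downarrow 0$, the functions $G_{\eps}(x,s) := \eps^{-m\kappa}U(x,s_* + \eps^{\kappa}s,\eps)$ converge locally uniformly, together with their $s$-derivatives, to
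\begin{equation}\label{Profile}
G(x,s) = b_{m0}(x)\,s^m + \sum_{i=0}^{m-2}b_{i,(m-i)\kappa}(x)\,s^i.
\end{equation}
Here $b_{ij}$ means zero when $j$ is not an integer. We record that
\begin{equation}\label{Scaling}
G(\lambda x,\lambda^{1-\kappa}s) = \lambda^{1+\theta}G(x,s), \qquad u_{\eps}\big(x + (s_* + \eps^{\kappa}s)\nu(x)\big) = \eps^{-\theta}G_{\eps}(x,s).
\end{equation}

\smallskip
\emph{Step 2: The Harnack inequality.} Fix $t \in \R$, and let $\Sigma_{\eps}$ be the graph of $u_{\eps} - t\eps^{-\theta}$. Its subgraph is the minimizer
$$\{(x,z): \eps^du(x/\eps) > \eps^{d-1}z + t\eps^{m\kappa}\},$$
which converges to $\{P > 0\} \times \R$ in $L^1_{loc}$. By Theorem \ref{Flat}, near any compact subset of $\Gamma \times \R$ the hypersurface $\Sigma_{\eps}$ is a single normal graph over $\Gamma \times \R$ for small $\eps$, and it converges in $C^2$. By (\ref{Scaling}), the point of $\Sigma_{\eps}$ over $(x,z)$ is determined by
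\begin{equation}\label{Point}
G_{\eps}(x,s) = t + \eps^{\theta}z.
\end{equation}

The polynomial $G(x,\cdot)$ has odd degree and positive leading coefficient. If it were not increasing, then $G(x,\cdot) - t$ would have three simple real roots for some $t$. This would give three points of $\Sigma_{\eps}$ over $(x,0)$. So $G(x,\cdot)$ is an increasing bijection of $\R$. Let $F(x,\cdot)$ be its inverse. The solution $s$ of (\ref{Point}) converges locally uniformly in $(x,z)$ to $F(x,\bar t\,)$, where $\bar t = t + z$ if $\theta = 0$, and $\bar t = t$ if $\theta > 0$.

The function $J_{\eps} := \eps^{-\theta-\kappa}(1 + |\nabla u_{\eps}|^2)^{-1/2}$ is a positive Jacobi field on $\Sigma_{\eps}$, which we view as a function of $(x,z)$. Since the unit normals converge, (\ref{Scaling}) gives
$$J_{\eps}\,\partial_sG_{\eps} = \frac{\nu(x)\cdot\nabla u_{\eps}}{(1 + |\nabla u_{\eps}|^2)^{1/2}} \to 1.$$
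Therefore
\begin{equation}\label{Limit}
1/J_{\eps}(x,z) \to G_s(x,F(x,\bar t\,)) \quad \text{locally uniformly on } \Gamma \times \R.
\end{equation}
The coefficients of the Jacobi equations converge locally uniformly, and $\Gamma \times \R$ is connected. By the Harnack inequality, the limit in (\ref{Limit}) is either identically zero or everywhere positive.

\smallskip
\emph{Step 3: The case $\theta = 0$.} The limit in (\ref{Limit}) is positive for large $z$, hence everywhere. In particular $G_s(x,0) > 0$. By (\ref{Profile}), the number $(m - 1)\kappa = (m - 1)(d - 1)/m$ is an integer. So $m$ divides $d - 1 = 2m + \deg S - 1$, and hence divides $\deg S - 1$. But $\deg S$ is even because $S$ is positive, and $0 \leq \deg S < m$. Thus $0 < |\deg S - 1| < m$, a contradiction.

\smallskip
\emph{Step 4: The case $\theta > 0$.} Take $t = 1$. By (\ref{Scaling}),
$$F(\lambda x,\lambda^{1+\theta}t') = \lambda^{1-\kappa}F(x,t') \quad \text{for all } t' \in \R \text{ and } \lambda > 0.$$
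Since $G_s(x,s) > 0$ for large $s$, the limit in (\ref{Limit}) is positive at $\lambda x$ for small $\lambda$, hence everywhere. So $J_{\eps}$ converges locally uniformly to the positive function $J(x) := F_t(x,1)$. By the Caccioppoli inequality the convergence also holds weakly in $H^1_{loc}$, and $J$ is a Jacobi field on $\Gamma \times \R$. It is independent of $z$, so testing with products $\eta_1(x)\eta_2(z)$ shows that it is a Jacobi field on $\Gamma$ for the integrand $\Psi$. Lemma \ref{Dilates} gives constants $C_0,C_1,C_2$, not all zero, with
\begin{equation}\label{Relation}
C_0J(x) + C_1J(2x) + C_2J(4x) = 0 \quad \text{on } \Gamma.
\end{equation}

Fix $x \in \Gamma$. As the inverse of a polynomial of degree $m$, the function $F(x,\cdot)$ has a convergent expansion $F(x,t) = \sum_{j \geq 0}a_jt^{(1-j)/m}$ for large $t$, with $a_0 > 0$. For small $\lambda$ it follows that
$$J(\lambda x) = \lambda^{-\kappa-\theta}F_t(x,\lambda^{-1-\theta}) = \sum_{j \geq 0}\frac{1-j}{m}\,a_j\,\lambda^{e_j},$$
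where the real exponents $e_j$ form a strictly increasing arithmetic progression. By (\ref{Relation}), we have $C_0 + C_12^{e_j} + C_24^{e_j} = 0$ whenever $j \neq 1$ and $a_j \neq 0$. This can happen for at most two values of $j$.

Hence $L(\tau) := \sum_ja_j\tau^{1-j}$ is a Laurent polynomial, and $G(x,L(\tau)) = \tau^m$ for all $\tau \neq 0$. Letting $\tau \to 0$ shows that $L$ contains no negative powers. Thus $G(x,s) = a_0^{-m}(s - a_1)^m$. Since $G$ has no term of degree $m - 1$ in $s$, we get $a_1 = 0$. So $G(x,s) = b_{m0}(x)s^m$ for every $x$. On the other hand, $\theta > 0$ means that $\kappa = j/(m - i)$ for some $i \leq m - 2$ with $b_{ij} \not\equiv 0$, and this term appears in (\ref{Profile}). This is a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Main}(ii)}]
The leading part $P$ of $u$ solves (\ref{Lead}), so Proposition \ref{Structure} applies.

In case (A), the subgraphs of $u_{\eps}$ converge to the half-space $\{\ell > 0\} \times \R$. By Theorem \ref{Flat}, the curvatures of the graphs of $u_{\eps}$ are bounded in a fixed neighborhood of the origin. Scaling back, the second fundamental form of the graph of $u$ at any fixed point is $O(\eps)$. So $u$ is linear, contrary to assumption.

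Hence (B) holds and $n = 5$. By Proposition \ref{Simple} we have $m = 1$, so $S$ is constant and $u$ is quadratic, with signature $(2,3)$ or $(3,2)$. Theorem \ref{Quadratic} then gives $\alpha \leq 1/2$.
\end{proof}

Together with the examples of Theorem \ref{Quadratic} in all dimensions $n \geq 5$, this completes the proof of Theorem \ref{Main}.

\begin{rem}
For $C^{\infty}$ integrands, Theorems \ref{Main} and \ref{Quadratic} exclude all nonlinear polynomial solutions when $n \leq 5$, and all quadratic solutions in every dimension. We do not know whether a $C^{\infty}$ uniformly elliptic integrand can have a polynomial solution of degree at least three when $n \geq 6$. For the area integrand it cannot, by \cite{LMZ}.
\end{rem}

\end{document}
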